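# Controlling friction with a bounded load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed feedback of the elastic deformation on the normal load is known to stabilize continuous sliding of a dry-friction oscillator against small perturbations. We solve the nonlinear problem for a short but nonzero delay and a load confined to a prescribed interval. A test on one planar trajectory separates two cases. Either no time dependence of the load can take the block from rest to continuous sliding, or clipped delayed feedback removes stick-slip motion. Under an explicit condition on backward slips, the feedback attracts every initial state, for all scaled gains below the linear threshold $\pi^2/2$. For Coulomb's law, all velocities can be controlled if and only if $N_{\max}/N_{\min}\ge(\mu_S+\mu_K)/2\mu_K$. We also prove global convergence for friction with memory, including bounded rate-and-state laws.

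PACS numbers: 03.20.+i, 46.30.Pa, 07.05.Dz

A body pulled slowly over a surface tends to advance in jerks, with long rests separated by fast slips [1]. This stick-slip motion makes brakes noisy and spoils precise positioning. It also hides the steady friction force from the experimenter, because the state of continuous sliding is never reached.

Elmer [2] showed that this state can be stabilized by the delayed feedback of Pyragas [3], acting on the normal load. He calculated the linear stability boundaries. His evidence that the feedback also destroys fully developed stick-slip motion consists of simulations and of one solvable limit, Coulomb friction with vanishing delay. His linear law can moreover demand arbitrarily large loads, or negative ones, which lift the body off.

Here we determine how wide a range of loads is needed to end stick-slip motion. We show that the same feedback, clipped to that range, succeeds whenever any load control can.

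We use the model of Ref. [2]. A block of mass $M$ and velocity $u$ is pulled through a spring of stiffness $\kappa$ and elongation $a$ by a stage of velocity $v>0$. In units with $M=\kappa=1$, and with $w=u-v$,

$$\dot w=a-f,\qquad \dot a=-w, \tag{1}$$

$$f=N\mu(|u|)\,\mathrm{sgn}\,u\quad(u\ne0),\qquad |f|\le\mu_SN\quad(u=0). \tag{2}$$

A block at rest stays at rest while $|a|<\mu_SN$. A *motion* is any locally absolutely continuous solution. We assume that $\mu$ is continuously differentiable on $[0,\infty)$ and that

$$0<\mu\le\mu_S,\qquad \liminf_{u\to\infty}u\mu(u)>0,\qquad \mu'(v)\le0 .$$

Monotonicity is not required, and $\mu(0)<\mu_S$ is allowed. We write $\mu_v=\mu(v)$.

The load is confined to a window $[N_-,N_+]$ with $0<N_-<N_0<N_+$, so lift-off cannot occur. Continuous sliding is the state $w=0$, $a=a_*\equiv N_0\mu_v$. A *load program* is any measurable function of time with values in the window. This includes every open-loop or feedback strategy. The clipped delayed feedback is

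$$N(t)=\mathrm{clip}_{[N_-,N_+]}\{N_0+\alpha_N[a(t)-a(t-\tau)]\},\qquad \beta\equiv-\alpha_N\mu_v\tau^2/M>0, \tag{3}$$

with an arbitrary continuous initial history.

Our test uses an ideal *relay*, which applies $N_+$ for $u>v$ and $N_-$ for $u<v$. Put

$$A_\pm=N_\pm\mu_v,\qquad m=\mu_SN_-,\qquad S=\{w=0,\ A_-\le a\le A_+\}.$$

Let $\Gamma_b$ be the relay trajectory that leaves $u=0$ at $a=b$. The window condition is

**(W)** For some $b>m$, $\Gamma_b$ reaches $S$ without returning to $u=0$.

A second condition serves only to exclude oscillations in which the block keeps sliding backward. Put

$$\rho(x)=\sqrt{v^2+x^2},\qquad G=N_-\max_{[0,v]}\mu,\qquad \underline\mu(a)=\min_{[0,a+2v]}\mu .$$

**(H)** For all $a\ge m$, $\ \rho\big(a+G+2N_-\underline\mu(a)\big)-\rho(a-G)>2\big[G-N_+\underline\mu(a)\big]$.

We show below that (H) holds for Coulomb's law, for every law at small $v$, and for every law and velocity at large $N_+$.

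**Result 1.**

*(a) If (W) fails, no load program makes a motion that is ever at rest converge to continuous sliding.*

*(b) Let (W) hold and fix $0<\beta<\pi^2/2$. There is $\tau_0>0$ such that, for $0<\tau<\tau_0$, continuous sliding under (3) is exponentially stable and attracts every motion whose backward slips eventually cease. If (H) also holds, it attracts every motion.*

*(c) For fixed $\beta>\pi^2/2$ and all small $\tau$, continuous sliding under (3) is linearly unstable.*

We start with linear stability. The clipping is inactive near continuous sliding. With $s=\lambda\tau$ and $\nu=N_0\mu'(v)$, the characteristic equation of Ref. [2] becomes

$$s\,[\chi(s)+\tau\nu]+\tau^2=0,\qquad \chi(s)=s+\beta\,\frac{1-e^{-s}}{s}. \tag{4}$$

Zeros of $\chi$ with $\mathrm{Re}\,s\ge0$ obey $|s|^2\le2\beta$. For small $\beta$ there are none, because the fraction then has positive real part. A zero $s=i\xi$ requires $\xi$ to be an odd multiple of $\pi$ and $\beta=\xi^2/2$. There $ds/d\beta=2/(\beta-2i\xi)$ has positive real part. Thus $\chi$ has no zero with $\mathrm{Re}\,s\ge0$ for $\beta<\pi^2/2$, and has zeros with $\mathrm{Re}\,s>0$ for $\beta>\pi^2/2$. The latter persist for small $\tau$ by Rouché's theorem, which proves (c).

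For $\beta<\pi^2/2$, roots of (4) with $\mathrm{Re}\,s\ge0$ are bounded and would have to tend to $0$ with $\tau$. But then $s=-\tau^2/[\beta+o(1)]$ has negative real part. So there are no such roots for small $\tau$, and linearized stability for retarded equations [4] gives the local statement in (b).

Next we show that all motions become bounded, whatever the load program. For any constant $k$,

$$\frac{d}{dt}\big[(a-k)^2+w^2\big]=2w(k-f). \tag{5}$$

Let $r^2=a^2+w^2$, and consider a time interval of length $2\pi$ that starts at large $r$. Since $f$ is bounded, $w=r\cos(t-\phi)+O(1)$ on this interval. The times with $0\le u\le v$ therefore have measure $O(1/r)$, and $wf$ is bounded at these times. At all other times $wf\ge N_-\mu(|u|)|w|\ge\mathrm{const}\cdot|w|/r$, while $\int|w|\,dt=4r+O(1)$. By (5) with $k=0$, $r^2$ drops by at least a fixed amount. Since $\dot r$ is bounded, every motion satisfies $r\le r_*$ after a transient, with $r_*$ independent of the load program.

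We now look at the geometry of relay motions. An *arc* is a maximal time interval on which $w\neq0$. It is *fast* if $w>0$ and *slow* if $w<0$. The elongation decreases along a fast arc and increases along a slow one. Its limiting values are the *start* and the *end* of the arc. For a bounded motion, $w\to0$ at both limits.

The sign of $\dot w$ near $w=0$ shows that a fast relay arc starts at $a\ge A_+$ and ends at $a\le A_+$. It cannot end at $A_+$ itself. Uniqueness excludes arrival there in finite time. During an asymptotic approach, the positive quantity $p=(a-A_+)/w$ would obey

$$\dot p=-1-p^2+p\,[N_+\mu'(v)+o(1)]\le-\tfrac12 ,$$

which is impossible. So fast relay arcs end at $a<A_+$, transversally and in finite time. In the same way, slow relay arcs start at $a\le A_-$ and end at $a>A_-$. In $u>0$, distinct relay arcs of the same kind neither cross nor share an end. We denote the successive ends of the arcs of $\Gamma_b$ by $b_1,b_2,\dots$.

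To prove (a), suppose that some load program takes a resting block to continuous sliding. Let $t_0$ be the last time at rest. Then $a(t_0)\ge m$, and $u>0$ afterwards.

Increase $a(t_0)$ slightly to $b'>m$ and keep the program. The changes obey $\delta\dot u=\delta a-g(t)\delta u$ and $\delta\dot a=-\delta u$ with bounded $g$. Hence $\delta u>0$ for a short time that does not depend on the size of the increase. By continuous dependence, the new motion stays in $u>0$ and comes close to continuous sliding. Switching to the relay then brings it to $S$ in finite time.

Compare this motion with $\Gamma_b$ for $m<b<b'$. In $u>0$, replacing the relay by any other load leaves $\dot a$ unchanged, and changes $\dot w$ by an amount that has the sign of $w$ or vanishes. A motion can therefore cross a relay arc only outward, away from the line $w=0$. By induction, each arc of our motion lies outside the corresponding arc of $\Gamma_b$. If (W) fails, then $b_1>A_+$, $b_2<A_-$, and so on, either forever or until $\Gamma_b$ returns to $u=0$. Our motion then misses $S$ or also returns to $u=0$. This contradiction proves (a).

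For (b) we must show that the delay produces no small chattering oscillation around $w=0$. Define

$$z(t)=\int_0^1w(t-\tau s)\,ds,\quad K=\frac{\beta}{\mu_v\tau},\quad n=N-N_0,\quad y=a-a_*,\quad d=f-\mu_vN .$$

Then $n$ is the clipped value of $Kz$, so $n^2\le Knz$. The equations of motion read

$$\dot w=y-\mu_vn-d,\qquad \dot y=-w . \tag{6}$$

We place $t=0$ at least one delay after the transient. Below, $C$ and $c$ denote positive constants independent of $\tau$, of the motion, and of the quantities $T$, $\eta$ and $C_0$ introduced next. Since $\dot w$ is bounded, $|z-w|\le C\tau$. Consequently

$$N=N_\pm\quad\text{whenever}\quad\pm w\ge C\tau . \tag{7}$$

Let $E=(w^2+y^2)/2$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,T)$.

**Lemma.** *Fix $0<\beta<\pi^2/2$ and $\delta,\Lambda>0$. There is $\eta>0$ such that the following holds for all small $\tau$. Suppose that on $[0,T]$*

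*(i) $w(f-a_*)\ge\delta|w|$ whenever $|w|>\eta$;*

*(ii) $\|d\|^2\le\Lambda^2\|w\|^2+C_0$.*

*Then $E(T)\le E(0)+C(\tau+C_0)$. If (i) and (ii) hold for every $T$, the motion converges to continuous sliding.*

To see this we use a Popov multiplier [5]. With $q=4/\pi^2$,

$$z+q\tau\dot z=w+\tau P\dot w,\qquad (P\varphi)(t)=\int_0^1(q-1+s)\,\varphi(t-\tau s)\,ds . \tag{8}$$

The kernel has modulus at most 1, so $\|P\varphi\|^2\le\|\varphi\|^2+C\tau$ for $\varphi=w,\dot w$. At frequency $\xi/\tau$, the real part of the Fourier symbol of $P$ is

$$\frac{4}{\pi^2}\frac{\sin\xi}{\xi}-\frac{1-\cos\xi}{\xi^2}\ \ge\ -\frac2{\pi^2}. \tag{9}$$

This inequality says that $\Psi=\xi^2+2\xi\sin\xi-\frac{\pi^2}{2}(1-\cos\xi)$ is nonnegative. We have $\Psi(0)=\Psi(\pi)=0$ and

$$\Psi'=4\cos\tfrac\xi2\,\Big[\xi\cos\tfrac\xi2-\big(\tfrac{\pi^2}{4}-1\big)\sin\tfrac\xi2\Big].$$

On $(0,\pi)$ the function $\xi\cot(\xi/2)$ falls from 2 to 0, so $\Psi'$ is first positive and then negative. On $(\pi,2\pi)$ it is positive. For $\xi\ge2\pi$ we have $\Psi\ge\xi^2-2\xi-\pi^2>0$. This proves (9). Parseval's identity, applied to $\dot w$ truncated to $[0,T]$, now gives

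$$-\langle\dot w,P\dot w\rangle\le\frac{2}{\pi^2}\|\dot w\|^2+C\tau .$$

Multiply (8) by $\mu_vn$ and integrate. The term $n\dot z$ is the time derivative of a function of $z$ that is bounded uniformly in $\tau$. In the last term substitute $\mu_vn=y-\dot w-d$. An integration by parts gives $\langle y,P\dot w\rangle\le\|w\|^2+C$. For any fixed $\epsilon>0$ we obtain

$$\mu_v\langle n,z\rangle\le\mu_v\langle n,w\rangle+\tau\Big(\frac2{\pi^2}+\epsilon\Big)\|\dot w\|^2+C\tau R,\qquad R\equiv1+\|w\|^2+\|d\|^2 .$$

Multiplying (6) by $\dot w$ gives $\|\dot w\|^2=[wy]_0^T+\|w\|^2-\langle\dot w,\mu_vn+d\rangle$, and hence

$$\|\dot w\|^2\le(1+\epsilon)\mu_v^2\|n\|^2+CR . \tag{10}$$

Choose $\epsilon$ so that $\sigma\equiv\beta(1+\epsilon)(2/\pi^2+\epsilon)<1$. Combining these estimates with $\dot E=-w(\mu_vn+d)$ yields

$$E(T)-E(0)+\int_0^T\Big[\mu_v\Big(nz-\frac{\sigma n^2}{K}\Big)+wd\Big]dt\le C\tau R . \tag{11}$$

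Split $[0,T]$ into the set $I$ where $|w|\le\eta$ and its complement $J$. Take $\tau$ small compared with $\eta$, and put

$$Q=\int_Inz\,dt+\int_J|w|\,dt .$$

On $J$, the integrand of (11) equals $w(f-a_*)+O(\tau)\ge\delta|w|/2$. On $I$, it is at least $\mu_v(1-\sigma)nz+wd$. The integral in (11) is therefore at least $cQ-\int_I|wd|\,dt$.

It remains to bound this last term. On $I$ we have $|z|\le2\eta$, so $z^2\le C(\eta+\tau)nz$, whether or not the load is clipped. On $J$ we have $nz\le C|w|$, so $\tau\|n\|^2\le\tau K\langle n,z\rangle\le CQ$. By (10),

$$\|w-z\|^2\le\tau^2(\|\dot w\|^2+C)\le C\tau Q+C\tau^2R .$$

Together with $\int_Jw^2dt\le r_*Q$ and (ii), this gives for small $\tau$

$$\|w\|^2+\|d\|^2\le C(Q+\tau^2+C_0),\qquad \int_Iw^2dt\le C(\eta+\tau)Q+C\tau^2(1+C_0). \tag{12}$$

With $\omega=\sqrt{\eta+\tau}$ and $2|wd|\le w^2/\omega+\omega d^2$, we get $\int_I|wd|\,dt\le C\omega Q+C(\tau+C_0)$. Thus (11) becomes

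$$E(T)-E(0)+(c-C\omega)Q\le C(\tau+C_0).$$

Choosing first $\eta$ and then $\tau$ small proves the bound on $E$.

If the hypotheses hold for all $T$, then $Q$ is bounded, and $w,d\in L^2(0,\infty)$ by (12). Since $w$ is Lipschitz, $w\to0$, and therefore $n\to0$. Integrating (6) over $[t,t+1]$ gives $y\to0$. The lemma is proved.

For the friction law (2) we have $|d|\le\Lambda|w|$ in $r\le r_*$ for some $\Lambda$, so (ii) holds with $C_0=0$. Condition (i) is empty while $|w|\le\eta$, and we take $\delta=1$. For small $\tau$ this has two consequences.

First, *a motion that eventually stays in $|w|\le\eta$ converges.*

Second, *a motion that comes close to an interior point of $S$ after its transient converges.* More precisely, take $\zeta>0$ so small that $a_*\in[A_-+2\zeta,A_+-2\zeta]$. Take $\eta'<\min(\eta,\zeta/2,v)$ such that $N_+|\mu(u)-\mu_v|<\zeta$ for $|w|\le\eta'$. Suppose that a motion enters the rectangle $|w|\le\eta'$, $A_-+2\zeta\le a\le A_+-2\zeta$.

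As long as $A_-+\zeta\le a\le A_+-\zeta$, Eq. (7) makes $\dot w$ point inward at $w=\pm\eta'$. The lemma then allows $y^2$ to grow by at most $\eta'^2+C\tau$ between any two times. Leaving this range of $a$ would require a growth of at least $\zeta^2$. So, for $\tau$ below a bound that depends only on $\zeta$ and $\eta'$, the motion stays and converges.

We can now finish (b). Suppose that there are delays $\tau_j\to0$ and motions $(w_j,a_j)$ that do not converge. Assume either that each of them eventually has $u\ge0$, or that (H) holds. Along a subsequence, their sets of limit points as $t\to\infty$ converge in the Hausdorff metric to a compact set $\Omega$. By the two consequences above, $\Omega$ is not contained in the line $w=0$ and contains no interior point of $S$.

Through each point of $\Omega$ passes a relay motion that is defined for all times and stays in $\Omega$. Here the relay force may take any value in $[A_-,A_+]$ at $u=v$, and any value in $[-m,m]$ at $u=0$. Indeed, time shifts of our motions are uniformly Lipschitz and have locally uniform limits. By (7), the shifted motions satisfy the relay inclusion up to an error that vanishes with $\tau_j$. Such limits solve an inclusion with closed graph and bounded convex values [6].

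Let $a_{\max}$ and $a_{\min}$ be the extreme elongations in $\Omega$. At these points $w=0$. If $a_{\max}>A_+$, then $\dot w>0$ there, so $a_{\max}$ is the end of a slow arc. Similarly, if $a_{\min}<A_-$, it is the end of a fast arc.

Suppose that, along a subsequence, $a_j\ge a_*$ at all late times. Then $\Omega$ contains no slow arc, so $a_{\max}\le A_+$. Any fast arc would end in $[a_*,A_+)$, in the interior of $S$. Thus $\Omega$ contains no arc at all, a contradiction. The case $a_j\le a_*$ is symmetric.

Hence $a_j$ crosses $a_*$ in both directions at arbitrarily late times, for all large $j$. So $\Omega$ contains a fast and a slow arc through $a=a_*$. Neither can end in the interior of $S$. It follows that $a_{\min}\le A_-$ and $a_{\max}\ge A_+$. Moreover, $\Omega$ contains a fast arc ending at $a_{\min}$ and a slow arc ending at $a_{\max}$. (If $a_{\min}=A_-$ or $a_{\max}=A_+$, the arc through $a_*$ serves.)

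We claim that this slow arc either never touches $u=0$, or leaves it for the last time at some $a_0\le m$. Suppose instead that $a_0>m$. Then $\dot u>0$ at that moment, so a backward slip has just ended. This is impossible if $\Omega\subset\{u\ge0\}$, so it remains to contradict (H).

Let the backward slip begin at $a=-a_1$, and write $\underline\mu=\underline\mu(a_0)$. On the last part of the slow arc $f\le G$, so (5) with $k=G$ gives

$$a_{\max}\le G+\rho(a_0-G)\le a_0+v .$$

On the fast arc and during the backward slip, (5) with $k=0$ gives $w\le a_{\max}$ and $|u|\le|a_1|\le a_{\max}$, respectively. All speeds there are thus at most $a_0+2v$, and $\mu\ge\underline\mu$.

Now apply (5) three more times: to the backward slip with $k=-N_-\underline\mu$, to the slow arc before its first contact with $u=0$ with $k=G$, and to the fast arc with $k=N_+\underline\mu$. This gives

$$a_1\ge a_0+2N_-\underline\mu,\qquad \rho(G+a_1)\le G-a_{\min},\qquad a_{\min}\ge2N_+\underline\mu-a_{\max}.$$

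Chaining these inequalities, we find

$$\rho(a_0+G+2N_-\underline\mu)\le\rho(a_0-G)+2(G-N_+\underline\mu),$$

contrary to (H). The claim follows.

Take $b>m$ from (W). By the claim, the last part of the slow arc lies below the first arc of $\Gamma_b$, so $b_1>a_{\max}\ge A_+$. The second arc of $\Gamma_b$ then encloses the fast arc ending at $a_{\min}$, so $b_2<a_{\min}\le A_-$. The third arc encloses the slow arc, so $b_3>a_{\max}$, and so on. Thus $\Gamma_b$ cannot reach $S$ before returning to $u=0$. This contradicts (W) and completes the proof of Result 1.

Both conditions are easy to use. Equation (5) gives $b_1\le G+\rho(b-G)$, so (W) holds if

$$N_+\mu_v>G+\rho(m-G). \tag{13}$$

The left side of (H) is positive, so (H) holds if $N_+\inf\mu\ge G$. Since $\rho(x)\ge x$ and $\rho(x)-x\le v^2/(v+x)$ for $x\ge0$, it also holds if

$$2(N_-+N_+)\,\underline\mu(a)>\frac{v^2}{v+a-G}\qquad\text{for all }a\ge m. \tag{14}$$

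Our assumptions give $\underline\mu(a)\ge\mathrm{const}/(1+a+2v)$. Hence (14) holds for small $v$, and both (13) and (14) hold for large $N_+$. *For every friction law in our class and every velocity, a bounded load and a nonzero delay therefore suffice for global asymptotic stability.* For example, Ref. [2] simulates $\mu=0.5/(1+2u)$ with $\mu_S=N_0=1$ and $v=0.1$. There the window $[0.5,1.5]$ satisfies (13) and (14).

For Coulomb's law, $\mu=\mu_K<\mu_S$, the answer is explicit. Condition (H) always holds. Relay arcs are circles centered at $A_-$ and $A_+$ in turn, and each switch reduces the radius by $A_+-A_-$. The first radius is $\rho(b-A_-)$, and the block sticks again exactly when the third radius is at least $v$. In physical units, (W) is therefore equivalent to

$$v>\frac{X^2-Y^2}{2Y\sqrt{\kappa M}},\qquad X=(\mu_S-\mu_K)N_-,\quad Y=2\mu_K(N_+-N_-). \tag{15}$$

When (15) fails, no load program ends stick-slip motion. When it holds, the feedback (3) with $0<\beta<\pi^2/2$ and a short enough delay does so from every initial state. All positive velocities can be controlled if and only if

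$$\frac{N_+}{N_-}\ge\frac{\mu_S+\mu_K}{2\mu_K}. \tag{16}$$

For $\mu_S=2\mu_K$, a load range of $\pm20\%$ is necessary and sufficient.

As Ref. [2] points out, a purely velocity-dependent law is doubtful at small velocities, where internal degrees of freedom of the interface matter. Our lemma does not depend on such a law.

**Result 2.** *Let the kinetic coefficient in (2) be a history-dependent quantity $\mu(t)$ with steady value $\mu_v$, and let $0<\mu_1\le\mu(t)\le\mu_2=\mu_S$. Suppose that for every $r_*$ there is $\Lambda$ such that all motions with $r\le r_*$ obey*

$$\|\mu-\mu_v\|^2\le\Lambda^2\|w\|^2+C_0\qquad\text{for all }T, \tag{17}$$

*where $C_0$ may depend on the motion. If*

$$N_-\mu_2<N_0\mu_v<N_+\mu_1,\qquad 0<\beta<\pi^2/2,$$

*then there is $\tau_0>0$ such that, for $0<\tau<\tau_0$, every motion under (3) converges to continuous sliding.*

The proof of boundedness is unchanged. By (7), hypothesis (i) of the lemma holds for small $\tau$, with $\delta=\min(N_+\mu_1-a_*,\,a_*-N_-\mu_2)$. Hypothesis (ii) follows from (17) and $|d|\le N_+|\mu-\mu_v|+C|w|$. The lemma gives the result. A suitable $N_0$ exists at every velocity once $N_+/N_->\mu_2/\mu_1$.

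Condition (17) covers rate-and-state friction [7] with any coefficient $\mu(|u|,\theta)\in[\mu_1,\mu_2]$ that is continuously differentiable near the steady state. Let $\ell$ be the memory length. For the aging law $\dot\theta=1-|u|\theta/\ell$, put $\psi=\theta-\ell/v$. For the slip law $\dot\theta=-(|u|\theta/\ell)\ln(|u|\theta/\ell)$, put $\psi=\ln(v\theta/\ell)$. In both cases

$$\dot\psi=-|u|\psi/\ell+h(u),\qquad |h(u)|\le C|w|\quad\text{for } r\le r_* .$$

Because $a$ is bounded, $\int_{t'}^t|u|\ge v(t-t')-2r_*$. Hence

$$|\psi(t)|\le e^{2r_*/\ell}\Big[e^{-vt/\ell}|\psi(0)|+C\int_0^te^{-v(t-t')/\ell}|w(t')|\,dt'\Big].$$

Young's inequality and $|\mu-\mu_v|\le C(|w|+|\psi|)$ give (17). Linear stability also carries over. In (4), $\nu$ becomes a function of $\lambda$ that is bounded for $\mathrm{Re}\,\lambda\ge0$, which is all that the argument used.

Several other approaches to friction control exist. Rozman *et al.* [8] adjust the load using a reconstruction of the local dynamics. Delayed feedback on friction oscillators has been studied further by Das and Mallik [9], Chatterjee [10], and Saha *et al.* [11]. To our knowledge, these studies rest on local or perturbative analysis, simulation and experiment. The value $\pi^2/2$ is implicit in the linear boundaries of Ref. [2]. What is new here is that it also bounds the region of global stability at short delay.

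The idea of varying the load in phase with the motion is not ours. It underlies semi-active friction dampers [12] and the stick-slip control of Popp and Rudolph [13]. We use the relay as a comparison system, which gives an obstruction valid for all load programs. Barreau *et al.* [14] obtained sufficient conditions for global stability of the uncontrolled oscillator with viscous damping. Stefanou and co-workers [15] designed robust pressure controllers for uncertain fault friction, using slip and slip rate. The feedback (3) needs only two samples of the spring force. We know of no earlier necessary and sufficient condition on the load range, and of no earlier proof of global convergence for this delayed law.

Our results have limits. The bound $\tau_0$ in Result 1 comes from a compactness argument and is not explicit. It may depend on the velocity. Condition (H) and the window of Result 2 are sufficient, and we do not claim that they are necessary. We have not treated state variables that respond directly to changes of load [16].

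In this Letter we have shown that, within the spring-block model, the load range alone decides whether a resting block can be brought to continuous sliding. Whenever the range is wide enough, clipped feedback with a short delay removes forward stick-slip motion, and under (H) it attracts all motions. At short delay the gain can be raised up to the linear stability threshold without losing this property.

For technical applications, condition (W) and Eq. (15) give the force range that an actuator must supply. For friction experiments, the control signal vanishes in the final state. The spring force then measures the steady friction at the load $N_0$, and the measurement can be started in the middle of a stick-slip cycle.

**References**

[1] F. P. Bowden and D. Tabor, *The Friction and Lubrication of Solids* (Oxford University Press, 1954).

[2] F.-J. Elmer, Phys. Rev. E **57**, R4903 (1998); arXiv:chao-dyn/9711024.

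[3] K. Pyragas, Phys. Lett. A **170**, 421 (1992).

[4] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993). An equilibrium of a $C^1$ retarded equation is exponentially stable if all characteristic roots have negative real part.

[5] V. M. Popov, Autom. Remote Control **22**, 857 (1962).

[6] J.-P. Aubin and A. Cellina, *Differential Inclusions* (Springer, 1984), convergence theorem in Chap. 1.

[7] A. Ruina, J. Geophys. Res. **88**, 10359 (1983).

[8] M. G. Rozman, M. Urbakh, and J. Klafter, Phys. Rev. E **57**, 7340 (1998).

[9] J. Das and A. K. Mallik, J. Sound Vib. **297**, 578 (2006).

[10] S. Chatterjee, Int. J. Non-Linear Mech. **42**, 1127 (2007).

[11] A. Saha, B. Bhattacharya, and P. Wahi, Nonlinear Dyn. **60**, 15 (2010).

[12] P. Dupont, P. Kasturi, and A. Stokes, J. Sound Vib. **202**, 203 (1997).

[13] K. Popp and M. Rudolph, J. Vib. Control **10**, 1585 (2004).

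[14] M. Barreau, S. Tarbouriech, and F. Gouaisbaut, arXiv:2103.04853 (2021).

[15] I. Stefanou and G. Tzortzopoulos, J. Geophys. Res. Solid Earth **127**, e2021JB023410 (2022); D. Gutiérrez-Oribio, G. Tzortzopoulos, I. Stefanou, and F. Plestan, IEEE Trans. Control Syst. Technol. **31**, 1747 (2023).

[16] M. F. Linker and J. H. Dieterich, J. Geophys. Res. **97**, 4923 (1992).
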